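\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Quadratic variation and the entropy of partition sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine along which partition sequences quadratic variation is invariant. We introduce \emph{uniform quadratic roughness}, a property of a single path that refers to no target partition sequence. A balanced sequence preserves the quadratic variation of all uniformly rough paths if and only if it has zero entropy. Brownian paths are almost surely uniformly rough, so one null set serves for all these sequences, even those chosen after seeing the path. We also give a necessary and sufficient condition, on an arbitrary deterministic partition sequence with vanishing mesh, for almost sure convergence of the Brownian quadratic sums. It covers the cases of L\'evy and Dudley, and it identifies exactly the balanced sequences along which Brownian motion is quadratically rough in the sense of Cont and Das.
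\end{abstract}

\noindent\emph{Keywords:} quadratic variation; roughness; Brownian motion; entropy; majorizing measures; pathwise integration.

\bigskip

F\"ollmer \cite{Fo} showed that It\^o's formula holds for a continuous path $x$ as soon as the sums
\begin{equation}\label{eq:qv}
[x]_{\pi^n}(t)=\sum_{[u,v]\in\pi^n}\big(x(v\wedge t)-x(u\wedge t)\big)^2
\end{equation}
converge uniformly along a sequence of partitions $\pi=(\pi^n)$ with vanishing mesh. The resulting calculus depends on $\pi$. For every continuous path some choice of $\pi$ gives the limit zero \cite[p.~47]{Fr}, and for a Brownian path any nondecreasing limit starting from zero can be produced \cite{DOS}.

Many sequences nevertheless give the same answer. For Brownian motion and deterministic $\pi$, the sums \eqref{eq:qv} tend to $t$ almost surely if $\pi$ is refining (L\'evy \cite{Le}) or if $|\pi^n|\log n\to0$ (Dudley \cite{Du}). The rate $O(1/\log n)$ does not suffice \cite{Ve}. Das and Schied \cite{DS} recently proved the analogous statements for Faber--Schauder series with random signs. These conditions are sufficient but not necessary.

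Cont and Das \cite{CD} studied the question for an individual path. They call a path \emph{quadratically rough} along a balanced sequence $\pi$ if the cross-products of its dyadic increments cancel when grouped by $\pi^n$. Their main result \cite[Theorem 4.2]{CD} states that, under a H\"older condition, this property implies that the quadratic variation along $\pi$ equals the dyadic one. They also prove that Brownian motion has the property if $|\pi^n|(\log n)^2\to0$ \cite[Theorem 3.4]{CD}. Das, Kwossek and Pr\"omel \cite{DKP} extended the invariance theorem to paths of finite $p$-variation and unbalanced partitions. In both papers the hypothesis concerns the pair $(x,\pi)$ and is equivalent to the conclusion, so it has to be checked again for each $\pi$. Cont \cite{Co} introduced a condition on the path alone, namely uniform convergence over all shifted uniform grids. He deduced invariance along perturbations of these grids that are small in terms of the modulus of continuity of the path.

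We prove two results, each of which identifies a class of partition sequences exactly.

The first (Theorem \ref{thm:BM}) concerns Brownian motion. Along an arbitrary deterministic sequence with vanishing mesh, the Brownian sums converge almost surely \emph{if and only if} the sequence is \emph{compressible} (Definition \ref{def:comp}). For balanced sequences this means that the partitions with $N$ intervals take only $e^{o(N)}$ values at resolution $\eps/N$, for each $\eps>0$. This is then also the exact condition for the quadratic roughness of Brownian paths. To our knowledge, no such characterization was known.

The second, our main result (Theorem \ref{thm:main}), is deterministic. It replaces the joint hypothesis of \cite{CD,DKP} by one condition on the path, \emph{uniform quadratic roughness}, and one on the partitions. A balanced sequence preserves the quadratic variation of every uniformly rough path \emph{if and only if} it has zero entropy. Our condition asks more of the path than the quadratic case of \cite{Co}, but it holds almost surely for Brownian motion, for continuous semimartingales with Lipschitz bracket and for random sign series. In return, invariance holds on a class of sequences that reaches far from uniform grids and cannot be enlarged among balanced sequences.

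The main theorem is modelled on the theorem of Weiss \cite{We} and Kamae \cite{Ka}, by which a sequence of integers of positive lower density preserves the normality of all normal numbers exactly when it has zero entropy. Compressibility is a majorizing measure condition in the sense of Fernique and Talagrand (see \cite{TaB}). Both necessity proofs use Talagrand's lower bound for exponential processes \cite{Ta}.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:qv} fixes notation and tools. Section \ref{sec:part} defines the two classes of partition sequences. Section \ref{sec:rough} introduces uniform roughness and proves the criterion for Brownian motion. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:ito} applies it to the F\"ollmer--It\^o calculus. Some technical proofs are in the Appendix.

\section{Quadratic variation along a sequence of partitions}\label{sec:qv}

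Paths are continuous and real-valued on $[0,1]$. Vector-valued paths are covered by applying the results to $x^i$ and $x^i+x^j$. A partition $\sigma$ is regarded both as a finite set of points and as a collection of closed intervals. It has $N(\sigma)$ intervals, with largest length $|\sigma|$ and smallest length $\underline\sigma$. \emph{All partition sequences have vanishing mesh.} The dyadic sequence is $\T=(\T^m)$.

For $I=[u,v]$ we write $x(I)=x(v)-x(u)$ and $\osc(x,I)=\max_Ix-\min_Ix$. With $x^t=x(\cdot\wedge t)$ we have $[x]_\sigma(t)=\sum_{I\in\sigma}x^t(I)^2$. We write $x\in Q_\pi$ if $[x]_{\pi^n}$ converges uniformly, and denote the limit by $[x]_\pi$. The function $[x]_\sigma$ is within $\max_{I\in\sigma}\osc(x,I)^2$ of a nondecreasing function. Hence convergence at rational times to a continuous function implies uniform convergence.

\subsection{Shifted Faber--Schauder systems}

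We use the one-third shift familiar from harmonic analysis. For $s\in\{0,\frac13,\frac23\}$, $k\ge0$ and $i\in\mathbb Z$, let
\[
D^s_{k,i}=s+2^{-k}[i,i+1],\qquad e^s_{k,i}(t)=2^{k/2}\operatorname{dist}(t,\mathbb R\setminus D^s_{k,i}).
\]
Let $e^s_{-1,i}$ be a primitive of the indicator of $D^s_{0,i}$. For each $s$, the derivatives of these functions form a Haar basis of $L^2(\mathbb R)$. Set
\[
x_\theta(t)=\sum_{k\ge-1}\sum_i\theta_{k,i}\big(e^s_{k,i}(t)-e^s_{k,i}(0)\big),\qquad t\in[0,1].
\]
Independent standard Gaussian coefficients give a Brownian motion. If all $|\theta_{k,i}|\le1$, level $k$ contributes at most $2\min(2^{k/2}|I|,2^{-k/2})$ to $|x_\theta(I)|$. Summing over $k$ gives $|x_\theta(I)|\le C|I|^{1/2}$. It also gives, for two such arrays that agree at all levels $k$ with $|k+\log_2|I||\le r$,
\begin{equation}\label{eq:levels}
|x_\theta(I)^2-x_{\theta'}(I)^2|\le C2^{-r/2}|I|.
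\end{equation}

For $k\ge0$ and $i<j$, the cell $D^s_{k,i}$ lies to the left of $D^s_{k,j}$, so
\begin{equation}\label{eq:a}
a^s_{k,i,j}(\sigma):=-\sum_{I\in\sigma}e^s_{k,i}(I)\,e^s_{k,j}(I)=\sum_{[u,v]\in\sigma}e^s_{k,i}(u)\,e^s_{k,j}(v)\ge0 .
\end{equation}
The coefficient of $\theta_{k,i}\theta_{k,j}$ in $[x_\theta]_\sigma(1)$ is $-2a^s_{k,i,j}(\sigma)$. It is nonzero exactly when an interval of $\sigma$ starts in the interior of $D^s_{k,i}$ and ends in the interior of $D^s_{k,j}$. These coefficients therefore locate the intervals of $\sigma$.

\begin{lemma}[Detection of an interval]\label{lem:detect}
Let $I=[u,v]\in\sigma$ and $2^{-k}\le|I|$. There are $s,i,j$ with $0<j-i\le\lceil2^k|I|\rceil$, $u\in D^s_{k,i}$, $v\in D^s_{k,j}$ and $a^s_{k,i,j}(\sigma)\ge2^{-k}/36$.
\end{lemma}
\begin{proof}
The three grids $s+2^{-k}\mathbb Z$ are at mutual distance $2^{-k}/3$. Each of $u,v$ is closer than $2^{-k}/6$ to at most one of them. Choose a remaining grid, and the cells containing $u$ and $v$. The term of $I$ in \eqref{eq:a} is at least $(2^{k/2}2^{-k}/6)^2$.
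\end{proof}

A \emph{matching} is a set of disjoint pairs. The pairs $(i,j)$ with $0<j-i\le K$ split into $2K$ matchings, according to $j-i$ and the parity of $\lfloor i/(j-i)\rfloor$.

\subsection{Probabilistic tools}

Let $\xi$ have independent coordinates with density $\frac12e^{-|u|}$. Talagrand's theorem (\cite{Ta}; see also \cite[Chapter 10]{TaB}) gives a universal $C$ with the following property. Every finite $V\subset\mathbb R^d$ has successively finer partitions $\mathcal A_j$, with $\#\mathcal A_0=1$ and $\#\mathcal A_j\le2^{2^j}$, such that
\begin{equation}\label{eq:tal}
\max_{z\in V}\sum_{j\ge0}2^j\operatorname{diam}_{\ell^\infty}\mathcal A_j(z)\le C\,\E\max_{z\in V}\langle z,\xi\rangle .
\end{equation}
Here $\mathcal A_j(z)$ is the cell containing $z$. We use the following standard reformulation, proved in Appendix \ref{app:tal}.

\begin{lemma}\label{lem:tal}
Let $(z_n)$ be a finite or countable family of finitely supported vectors, with $\E\max_{n\in F}\langle z_n,\xi\rangle\le S$ for all finite $F$. There is a probability $\mu$ on the index set such that, for every $n$,
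\[
\int_0^\infty\log\frac1{\mu\{m:\|z_m-z_n\|_\infty\le r\}}\,dr\le CS .
\]
\end{lemma}

Let $\mathcal S$ be the class of continuous semimartingales whose bracket is almost surely Lipschitz on $[0,1]$. It contains all It\^o processes with pathwise bounded volatility. Stop the local martingale part when the Lipschitz constant of its bracket exceeds a given level, and multiply by a constant. This reduces almost sure statements about that part to a martingale $M$ with $d\langle M\rangle\le dt$. We extend $M$ and the filtration as constants outside $[0,1]$. For a deterministic interval $I$, the exponential martingale inequality gives
\begin{equation}\label{eq:osc}
\Pp\big(\osc(M,I)^2>y|I|\;\big|\;\F_{\min I}\big)\le2e^{-y/8}.
\end{equation}
Also, if $\E[e^{|Z|/K}\mid\mathcal G]\le K$, then the bound $e^y\le1+y+y^2e^{|y|}$ gives
\begin{equation}\label{eq:mgf}
\E[e^{\lambda Z}\mid\mathcal G]\le\exp\big(\lambda\E[Z\mid\mathcal G]+C_K\lambda^2\big),\qquad|\lambda|\le1/(2K).
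\end{equation}

\section{Entropy of partition sequences}\label{sec:part}

\subsection{Balanced sequences of zero entropy}

As in \cite{CD}, $\pi$ is \emph{balanced} if $|\pi^n|\le c\,\underline{\pi^n}$ for some constant $c\ge1$ and all $n$. Let $h_n$ be the power of two with $h_n/2<|\pi^n|\le h_n$. If $L\ge1$ is a power of two and $Lh_n\le1$, the \emph{$L$-blocks} of $\pi^n$ are the dyadic intervals of length $Lh_n$. The \emph{pattern} of a block $B$ is the set $(\pi^n\cap B)\cup\partial B$, translated to start at $0$.

\begin{definition}[Zero entropy]\label{def:zero}
The partition $\pi^n$ is \emph{$(\eps,L)$-simple} if, after discarding a proportion at most $\eps$ of its $L$-blocks, the others can be sorted into at most $e^{\eps L}$ classes so that any two patterns in one class are within Hausdorff distance $\eps h_n$. A balanced sequence has \emph{zero entropy} if for every $\eps>0$ there are arbitrarily large $L$ such that $\pi^n$ is $(\eps,L)$-simple for all large $n$.
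\end{definition}

The definition imposes no rate on the mesh and no relation between different $\pi^n$.

\begin{example}\label{ex:zero}
Let $\Delta^n_i$ be the successive interval lengths of a balanced sequence. It has zero entropy in each of the following cases.
\begin{enumerate}
\item[(a)] $N(\pi^n)^{-1}\sum_i|\Delta^n_{i+1}/\Delta^n_i-1|\to0$. This includes $\T$, all sequences with $|\pi^n|/\underline{\pi^n}\to1$, and their images under $C^1$ diffeomorphisms. For fixed $L$, Markov's inequality shows that in all but a vanishing proportion of the blocks the points lie within $o(h_n)$ of an arithmetic progression. Recording its length, first term and step requires a number of classes polynomial in $L$.
\item[(b)] $\Delta^n_i=\lambda_nf(w^n_i)$, where $f$ is a positive function on a finite alphabet and the words $w^n$ occur in a fixed subshift of zero topological entropy, such as a Sturmian or Thue--Morse subshift. A pattern is determined by its first partition point and a word of length $O(L)$, and there are $e^{o(L)}$ such words.
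\item[(c)] $\Delta^n_i=\lambda_n(2+\sin p_n(i))$, where the $p_n$ are arbitrary real polynomials of bounded degree. It suffices to record the number of points, the first point, and the coefficients of a translate of $p_n$ modulo the period, to an accuracy polynomial in $1/L$.
\end{enumerate}
\end{example}

\subsection{Compressible sequences}

We now allow arbitrary partitions. An interval $J$ is an \emph{$\eps$-copy} of $I$ if each endpoint of $J$ is within $\eps|I|$ of the corresponding endpoint of $I$. Let $\rho_\eps(\tau,\sigma)$ be the largest length of an interval in one of the partitions $\tau,\sigma$ that has no $\eps$-copy in the other, or $0$ if there is none. For a probability $\mu$ on a countable set of partitions, put
\[
\Gamma_{\eps,\mu}(\tau)=\int_0^{|\tau|}\log\frac1{\mu\{\sigma:\rho_\eps(\tau,\sigma)\le r\}}\,dr .
\]
The integrand is the cost of describing, to relative accuracy $\eps$, the intervals of $\tau$ longer than $r$. Both $\rho_\eps$ and $\Gamma_{\eps,\mu}$ are nonincreasing in $\eps$.

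\begin{definition}[Compressibility]\label{def:comp}
A sequence $\pi$ is \emph{$\mu$-compressible} if $\Gamma_{\eps,\mu}(\pi^n)\to0$ for every $\eps>0$. It is \emph{compressible} if this holds for some $\mu$.
\end{definition}

Giving $\pi^n$ the mass $1/(n(n+1))$ yields $\Gamma_{\eps,\mu}(\pi^n)\le2|\pi^n|\log(n+1)$. So Dudley's condition implies compressibility. For balanced sequences the definition reduces to counting. View a partition with $N$ intervals as a vector in $\mathbb R^{N+1}$. Let $\mathcal N_\pi(N,\eps)$ be the largest size of a subset of $\{\pi^n:N(\pi^n)=N\}$ whose pairwise $\ell^\infty$ distances exceed $\eps/N$.

\begin{proposition}\label{prop:count}
A balanced sequence is compressible if and only if $\log^+\mathcal N_\pi(N,\eps)=o(N)$ for every $\eps>0$.
\end{proposition}

The proof is in Appendix \ref{app:count}.

\section{Quadratic roughness}\label{sec:rough}

\subsection{Roughness along a sequence and uniform roughness}

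Let $d^n=\T^{l_n}$ with $l_n\uparrow\infty$. Group the intervals of $d^n$ according to the interval $(u,v]$ of $\pi^n$ that contains their left endpoint. Let $R_n(t)$ be the sum of $x^t(J)x^t(J')$ over all ordered pairs $J\ne J'$ in a common group. For balanced $\pi$ and $0<\beta<1$, the class $R^\beta_\pi$ of Cont and Das consists of those $x\in Q_\T$ for which $R_n\to0$ pointwise, for some choice of $d^n$ with $|d^n|^\beta=O(|\pi^n|)$.

We first record their invariance theorem in a form that needs neither balance nor regularity. The argument is elementary and close to those of \cite{CD,DKP}. Let $u^+$ be the first point of $d^n$ after $u$, with $1^+=1$, and let $E_n=\sum_{u\in\pi^n}\osc(x,[u,u^+])^2$.

\begin{proposition}\label{prop:CD}
Let $x\in Q_\T$, let $\pi$ be any partition sequence, and suppose $E_n\to0$. Then $R_n\to0$ pointwise if and only if $x\in Q_\pi$ and $[x]_\pi=[x]_\T$.
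\end{proposition}
\begin{proof}
Expanding squares gives
\[
\sum_{[u,v]\in\pi^n}x^t([u^+,v^+])^2=[x]_{d^n}(t)-x^t([0,0^+])^2+R_n(t).
\]
By Minkowski's inequality, the square root of the left side is within $2E_n^{1/2}$ of $[x]_{\pi^n}(t)^{1/2}$.
\end{proof}

For any continuous path, $E_n\to0$ if $l_n$ grows fast enough. In the setting of \cite{CD}, where $\pi$ is balanced, $x\in C^\alpha$ and $\beta<2\alpha$, we have $E_n=O(|\pi^n|^{2\alpha/\beta-1})\to0$. The real question is thus for which $\pi$ the cancellation occurs. To answer it we need a property of the path alone. For a partition $P$ of $[0,1]$, let $P_D$ be its increasing affine image in the interval $D$.

\begin{definition}[Uniform quadratic roughness]\label{def:U}
A path $x$ is \emph{uniformly rough}, written $x\in\U$, if there is an absolutely continuous nondecreasing function $A$ with $A(0)=0$ such that the following hold.
\begin{enumerate}
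\item[(R1)] As $\eta\to0$,
\[
\omega(\eta):=\limsup_{m\to\infty}\max\Big\{\sum_{D\in S}\osc(x,D)^2:\ S\subset\T^m,\ \#S\le\eta2^m\Big\}\longrightarrow0 .
\]
\item[(R2)] For every $\delta>0$ there is $\kappa>0$ such that, for every partition $P$ with dyadic rational points,
\[
\limsup_{m\to\infty}2^{-m}\,\#\Big\{D\in\T^m:\Big|\sum_{I\in P_D}x(I)^2-A(D)\Big|>\delta|D|\Big\}\le2e^{-\kappa/|P|}.
\]
\end{enumerate}
\end{definition}

We shall see that $A=[x]_\T$. The difference in (R2) is therefore the limit, as $l\to\infty$, of the sum of cross-products of $\T^l$-increments grouped by $P_D$. So (R2) says that these cross-products cancel outside an exponentially small proportion of locations. Condition (R1) says that the oscillation does not concentrate on a small set.

\begin{proposition}[Examples]\label{prop:ex}\leavevmode
\begin{enumerate}
\item[(a)] If $x\in\U$ and $\sum_{D\in\T^m}\osc(y,D)^2\to0$, then $x+y\in\U$ with the same $A$. This applies to continuous $y$ of finite $p$-variation with $p<2$.
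\item[(b)] If $X\in\mathcal S$, then almost surely $X\in\U$ with $A=\langle X\rangle$.
\item[(c)] If $\theta$ consists of independent symmetric signs, then almost surely $x_\theta\in\U$ with $A(t)=t$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:ex}.

\subsection{Quadratic roughness of Brownian paths}

\begin{theorem}[Exact criterion for Brownian motion]\label{thm:BM}
Let $W$ be a Brownian motion and $\pi$ any deterministic partition sequence with vanishing mesh. The following are equivalent:
\begin{enumerate}
\item[(i)] $\pi$ is compressible;
\item[(ii)] for every $X\in\mathcal S$, almost surely $X\in Q_\pi$ and $[X]_\pi=\langle X\rangle$;
\item[(iii)] $[W]_{\pi^n}(1)\to1$ almost surely.
\end{enumerate}
If $\pi$ is balanced and $\beta\in(0,1)$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(iv)] $W\in R^\beta_\pi$ almost surely;
\item[(v)] $\log^+\mathcal N_\pi(N,\eps)=o(N)$ for every $\eps>0$.
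\end{enumerate}
In {\rm(ii)}, one null set, depending only on $X$ and $\mu$, serves for all $\mu$-compressible sequences.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). We prove (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i). The equivalence with (v) is then Proposition \ref{prop:count}. The equivalence with (iv) follows from Proposition \ref{prop:CD}, since almost surely $[W]_\T(t)=t$ and $W\in C^\alpha$ for all $\alpha<1/2$.

\medskip
\noindent\emph{Proof of {\rm(i)}$\Rightarrow${\rm(ii)}.} By Minkowski's inequality, a continuous path of finite variation does not affect the limit along any sequence. So we may take $X=M$ with $d\langle M\rangle\le dt$. It suffices to treat $t=1$, since the result can then be applied to $M^t$ for rational $t$. Fix $\mu$, a small rational $\eps>0$ and a choice of sign, and set
\[
q(I)=\pm\big(M(I)^2-\langle M\rangle(I)\big),\qquad\chi_k(I)=\big(1-|k+\log_2|I||\big)_+ .
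\]
Then $\sum_{k\ge0}\chi_k(I)=1$ for $|I|\le1$, and $\chi_k(I)>0$ only if $2^{-k-1}<|I|<2^{-k+1}$. For a partition $\sigma$, let $\sigma_k$ be the set of its intervals with $2^{-k-2}<|J|<2^{-k+2}$. For $J\in\sigma_k$ put
\[
Y_k(J)=\sup\{\chi_k(I)q(I):I\text{ is an $\eps$-copy of }J\}.
\]

\emph{Step 1: an exponential bound at each scale.} Let $J^*$ be $J$ enlarged by $\eps|J|$ at each end, and let $O=\osc(M,J^*)$. Let $O_1,O_2$ be the oscillations of $M$ on the intervals of length $2\eps|J|$ centred at the endpoints of $J$. Then $|Y_k(J)|\le O^2+|J^*|$, and
\[
Y_k(J)\le\chi_k(J)q(J)+2O(O_1+O_2)+C\eps(O^2+|J|).
\]
Given $\F_{\min J^*}$, the variable $q(J)$ has mean zero. By \eqref{eq:osc} and the Cauchy--Schwarz inequality, $Y_k(J)$ has conditional mean at most $C\sqrt\eps|J|$. Apply \eqref{eq:mgf} with $Z=Y_k(J)/|J|$ and $\lambda=\sqrt\eps\,2^k|J|\le4\sqrt\eps$. For a universal $C_0$ we obtain
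\[
\E\big[\exp\big(\sqrt\eps\,2^k(Y_k(J)-C_0\sqrt\eps|J|)\big)\,\big|\,\F_{\min J^*}\big]\le1 .
\]
Number the intervals of $\sigma_k$ from left to right. For $\eps\le1/32$, the enlargements of the odd-numbered ones are disjoint, and so are those of the even-numbered ones. Condition successively within each family, and combine the two families by Cauchy--Schwarz. This gives
\[
\E\exp\big(\sqrt\eps\,2^{k-1}S_k(\sigma)\big)\le1,\qquad S_k(\sigma):=\sum_{J\in\sigma_k}\big(Y_k(J)-C_0\sqrt\eps|J|\big).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $k$,
\begin{equation}\label{eq:mix}
\int\exp\big(\sqrt\eps\,2^{k-1}S_k(\sigma)\big)\,\mu(d\sigma)\le2^k .
\end{equation}

\emph{Step 2: a bound for all partitions at once.} Fix a path satisfying \eqref{eq:mix} for all large $k$. Let $\tau$ be any partition, and suppose $\rho_\eps(\tau,\sigma)\le2^{-k-2}$. Each $J\in\sigma_k$ has an $\eps$-copy $I(J)\in\tau$. The map $J\mapsto I(J)$ is injective, because the midpoint of $I(J)$ is interior to $J$. Its range contains every $I\in\tau$ with $\chi_k(I)>0$. Indeed, such an $I$ has an $\eps$-copy $J\in\sigma_k$, and the midpoint of $J$ is interior to both $I$ and $I(J)$. Therefore
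\[
S_k(\sigma)\ge\sum_{I\in\tau}\chi_k(I)q(I)-2C_0\sqrt\eps\,\Lambda_k ,
\]
where $\Lambda_k$ is the total length of the $I\in\tau$ with $2^{-k-3}<|I|<2^{-k+3}$. Put $H(r)=-\log\mu\{\sigma:\rho_\eps(\tau,\sigma)\le r\}$. Restricting the integral in \eqref{eq:mix} to the partitions $\sigma$ just considered gives
\[
\sum_{I\in\tau}\chi_k(I)q(I)\le2C_0\sqrt\eps\,\Lambda_k+\frac{2^{1-k}}{\sqrt\eps}\big(k+H(2^{-k-2})\big).
\]
Sum over the $k$ with $2^{-k-1}<|\tau|$. We have $\sum_k\Lambda_k\le6$. Since $H$ is nonincreasing, we also have $2^{-k}H(2^{-k-2})\le8\int_{2^{-k-3}}^{2^{-k-2}}H$. Using both signs, we find that almost surely every $\tau$ of small enough mesh satisfies
\[
\big|[M]_\tau(1)-\langle M\rangle(1)\big|\le C\sqrt\eps+\frac C{\sqrt\eps}\Big(\Gamma_{\eps,\mu}(\tau)+|\tau|\log\frac e{|\tau|}\Big).
\]
Take $\tau=\pi^n$, let $n\to\infty$, and then let $\eps\to0$. This proves (ii) and the final assertion.

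\medskip
\noindent\emph{Proof of {\rm(iii)}$\Rightarrow${\rm(i)}.} The quantity $\sup_n[W]_{\pi^n}(1)^{1/2}$ is an almost surely finite measurable seminorm of a Gaussian vector. By Fernique's theorem \cite{Fe} it has all moments. Dominated convergence gives
\[
\delta_N:=\E\sup_{n\ge N}\big|[W]_{\pi^n}(1)-1\big|\longrightarrow0 .
\]
Fix $\eps\in(0,1]$ and $K=\lceil2/\eps\rceil$. Let $z(\sigma)$ be the vector of all $a^s_{k,i,j}(\sigma)$ with $0<j-i\le K$. It is finitely supported, because a nonzero entry requires $(K+1)2^{-k}\ge\underline\sigma$.

\emph{Step 1: the vectors separate partitions.} Suppose $I\in\tau$ has no $\eps$-copy in $\sigma$. Choose $k$ with $\eps|I|/2<2^{-k}\le\eps|I|$. Lemma \ref{lem:detect} gives an entry of $z(\tau)$ that is at least $2^{-k}/36$. The same entry of $z(\sigma)$ vanishes, since an interval contributing to it would be an $\eps$-copy of $I$. Hence
\begin{equation}\label{eq:sep}
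\|z(\tau)-z(\sigma)\|_\infty\ge\frac\eps{72}\,\rho_\eps(\tau,\sigma).
\end{equation}

\emph{Step 2: reduction to independent variables.} Fix a finite set $F$ of indices $n\ge N$, a shift $s$, and one of the $2K$ matchings. Let $\mathcal M$ be the finite set of triples $(k,i,j)$ such that $(i,j)$ is in this matching and $a^s_{k,i,j}(\pi^n)\ne0$ for some $n\in F$. Expand $W$ in the system with shift $s$, with Gaussian coefficients $g_{k,i}$. The pairs $(g_{k,i},g_{k,j})$ indexed by $\mathcal M$ are disjoint.

Condition $[W]_{\pi^n}(1)-1$ on these pairs, and then average over multiplication of each pair by an independent sign. The result is $V_n-2G_n$, where $V_n$ depends only on the squares of the coefficients and
\[
G_n=\sum_{\mathcal M}a^s_{k,i,j}(\pi^n)\,g_{k,i}g_{k,j}.
\]
Jensen's inequality gives $\E\max_F|V_n-2G_n|\le\delta_N$. Changing the sign of the second member of every pair gives the same bound for $V_n+2G_n$. Thus $\E\max_F|G_n|\le\delta_N/2$.

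The sum of two independent copies of $g_{k,i}g_{k,j}$ has characteristic function $(1+u^2)^{-1}$, which is that of a coordinate of $\xi$. Add two independent copies of $(G_n)$, and sum over the three shifts and the $2K$ matchings. We obtain
\[
\E\max_{n\in F}\langle z(\pi^n),\xi\rangle\le6K\delta_N .
\]

\emph{Step 3: construction of $\mu$.} By Lemma \ref{lem:tal} and \eqref{eq:sep}, there is a probability $\mu_{\eps,N}$ on $\{\pi^n:n\ge N\}$ with $\Gamma_{\eps,\mu_{\eps,N}}(\pi^n)\le C\eps^{-2}\delta_N$ for all $n\ge N$. Let $\mu=\sum_{j,N\ge1}2^{-j-N}\mu_{1/j,N}$. For $n\ge N$,
\[
\Gamma_{1/j,\mu}(\pi^n)\le Cj^2\delta_N+(j+N)|\pi^n| .
\]
Let $n\to\infty$ and then $N\to\infty$. This shows that $\pi$ is $\mu$-compressible.
\end{proof}

\begin{remark}
By L\'evy's theorem and (iii)$\Rightarrow$(i), every refining sequence is compressible. Hence L\'evy's theorem holds throughout $\mathcal S$. Some restriction on the semimartingale is needed, since that theorem fails for general continuous martingales \cite{Mo}.
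\end{remark}

\section{Uniqueness of quadratic variation along zero-entropy sequences}\label{sec:main}

\subsection{Main result}

The following lemma shows that a partition which is not simple has blocks that correlate with random signs.

Let $\pi$ be balanced with constant $c$, and let $0<\eps<1$. Fix a power of two $K\ge\max(2c,1/\eps)$, and define $k=k(n)$ by $2^{-k}=h_n/K$. Then $2^{-k}<\underline{\pi^n}$. Given a shift $s$ and an $L$-block $B$, number the cells $D^s_{k,i}$ contained in $B$ from left to right. Their number is at most $KL$ and does not depend on $B$. In this numbering, let $b^s_{ij}(B)$ denote $2^k$ times the coefficient \eqref{eq:a} of $\pi^n$. Each cell contains at most one point of $\pi^n$, so $0\le b^s_{ij}(B)\le1/4$. Moreover $b^s_{ij}(B)=0$ for $j-i>K$. For a word $w$ of signs, put
\[
G^s_B(w)=\sum_{i<j}b^s_{ij}(B)\,w_iw_j .
\]

\begin{lemma}\label{lem:gain}
There are $\eta>0$ and $L_0$, depending only on $\eps$ and $K$, with the following property. If $L\ge L_0$ and $\pi^n$ is not $(\eps,L)$-simple, then there is a shift $s$ such that
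\[
\E\max_{B\in S}G^s_B(w)\ge\eta L
\]
for every set $S$ containing a proportion at least $1-\eps/3$ of the $L$-blocks. Here $w$ is a uniformly random word.
\end{lemma}
\begin{proof}
Suppose that for each shift some set violates the inequality. The intersection $S$ of these three sets contains a proportion at least $1-\eps$ of the blocks. Let $b(B)$ be the vector of all $b^s_{ij}(B)$ with $0<j-i\le K$. Its dimension is at most $3K^2L$.

The products $w_iw_j$ over a matching are independent symmetric signs. Given these products, every other product of two distinct letters has mean zero. Apply Jensen's inequality, and sum over shifts and matchings. For a vector $\zeta$ of independent symmetric signs this gives $\E\max_S\langle b(B),\zeta\rangle\le6K\eta L$.

For $R>0$, write each coordinate of $\xi$ as $\zeta\min(|\xi|,R)+\zeta(|\xi|-R)_+$. Multiplying the signs by fixed numbers in $[-1,1]$ does not increase the expected maximum, by convexity. Hence
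\[
\E\max_{B\in S}\langle b(B),\xi\rangle\le(6KR\eta+K^2e^{-R})L .
\]
Choose $R$ large and then $\eta$ small. Lemma \ref{lem:tal} then provides a probability on $S$ that gives mass at least $e^{-\eps L/2}$ to each set $\{B':\|b(B')-b(B)\|_\infty\le1/200\}$, $B\in S$. A maximal family with pairwise distances greater than $1/100$ has at most $e^{\eps L/2}$ members. So $S$ splits into at most $e^{\eps L/2}$ classes of diameter at most $1/50$.

Let $B,B'$ be in one class, and let $u\in\pi^n\cap B$ be farther than $2h_n$ from $\partial B$. Apply Lemma \ref{lem:detect} to the interval starting at $u$. The two cells it provides lie in $B$, and give an entry $b^s_{ij}(B)\ge1/36$. Thus $b^s_{ij}(B')>0$, and the pattern of $B'$ has a point within $2^{-k}\le\eps h_n$ of $u-\min B$.

To handle the remaining points, consider the $4K$ dyadic intervals of length $2^{-k}$ in $B$ that lie within $2h_n$ of $\partial B$. Subdivide each class according to which of them meet $\pi^n$. There are now at most $2^{4K}e^{\eps L/2}$ classes, which is at most $e^{\eps L}$ for large $L$. So $\pi^n$ is $(\eps,L)$-simple, a contradiction.
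\end{proof}

\begin{theorem}[Invariance and zero entropy]\label{thm:main}
For a balanced partition sequence $\pi$ with vanishing mesh, the following are equivalent:
\begin{enumerate}
\item[(i)] $\pi$ has zero entropy;
\item[(ii)] every $x\in\U$ belongs to $Q_\pi\cap Q_\T$, and $[x]_\pi=[x]_\T=A$;
\item[(iii)] $[x]_{\pi^n}(1)\to1$ for every $x\in\U\cap C^{1/2}$ with $A(t)=t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

\medskip
\noindent\emph{Proof of {\rm(i)}$\Rightarrow${\rm(ii)}.} In this part, constants $C$ depend only on $c$. Fix $\delta>0$ and take $\kappa$ from (R2). Let $\eps<\min(\kappa/4,1/(12c))$ be a power of two. Choose $L\ge1/\eps$ such that $3e^{-\kappa L/4}\le\eps$ and $\pi^n$ is $(\eps,L)$-simple for all large $n$. Write $h=h_n$.

\emph{Step 1: most blocks are good.} Pick one pattern in each class, round its points down to multiples of $\eps h$, and rescale it to $[0,1]$. This gives a partition $P$ with points in $(\eps/L)\mathbb Z$ and $|P|\le2/L$. Call a block $B$ \emph{good} if it was not discarded and the partition $P$ of its class satisfies
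\begin{equation}\label{eq:good}
\Big|\sum_{I\in P_B}x(I)^2-A(B)\Big|\le\delta|B| .
\end{equation}
The possible partitions $P$ form a finite set that does not depend on $n$. By (R2), for large $n$ each of them violates \eqref{eq:good} on a proportion at most $3e^{-\kappa L/2}$ of the blocks. The blocks that are not good therefore have total length at most $\eps+3e^{\eps L-\kappa L/2}\le2\eps$.

Let $\sigma^n$ be the collection of the intervals of $P_B$, over all good $B$. A single block contains a bounded number of these, so the block containing $t$ contributes $o(1)$. Thus, uniformly in $t$,
\begin{equation}\label{eq:model}
\Big|\sum_{I\in\sigma^n}x^t(I)^2-A(t)\Big|\le\delta+\sup_{\operatorname{Leb}(E)\le2\eps}\int_EdA+o(1).
\end{equation}

\emph{Step 2: comparison with $\pi^n$.} In a good block, the sets $(\pi^n\cap B)\cup\partial B$ and $P_B$ are within Hausdorff distance $2\eps h$. In each set, the points interior to $B$ are at least $h/(2c)-\eps h>5\eps h$ apart. So a point of either set that is farther than $2\eps h$ from $\partial B$ is within $2\eps h$ of exactly one point of the other. Consecutive points farther than $h$ from $\partial B$ correspond to consecutive points. We can therefore pair intervals of $\pi^n$ with intervals of $\sigma^n$ so that paired endpoints are within $2\eps h$, and so that each unpaired interval lies in a block that is not good or comes within $h$ of a block endpoint.

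The unpaired intervals have length at most $2h$. Since $1/L\le\eps$, they are covered by at most $C\eps/h$ dyadic intervals of length $h$. Each of them meets at most four such dyadic intervals, and each dyadic interval meets at most $C$ of them. By (R1), their squared oscillations sum to at most $C\omega(C\eps)+o(1)$.

There are at most $C/h$ segments joining paired endpoints. They are covered, again with bounded multiplicities, by at most $C/h$ dyadic intervals of length $\eps h$. These are a proportion at most $C\eps$ of their generation. So the squared oscillations over the segments also sum to at most $C\omega(C\eps)+o(1)$.

Since $|x^t(I)|\le\osc(x,I)$, Minkowski's inequality gives, uniformly in $t$,
\[
\Big|[x]_{\pi^n}(t)^{1/2}-\Big(\sum_{I\in\sigma^n}x^t(I)^2\Big)^{1/2}\Big|\le C\omega(C\eps)^{1/2}+o(1).
\]
Combine this with \eqref{eq:model}. Let $n\to\infty$, then $\eps\to0$, then $\delta\to0$. By (R1) and the absolute continuity of $A$, we get $[x]_\pi=A$. Since $\T$ has zero entropy, also $[x]_\T=A$.

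\medskip
\noindent\emph{Proof of {\rm(iii)}$\Rightarrow${\rm(i)}.} Suppose $\pi$ does not have zero entropy. Then there is $\eps\in(0,1)$ such that, for every large $L$, infinitely many $\pi^n$ are not $(\eps,L)$-simple. Choose $L_\ell\to\infty$ and $n_\ell\to\infty$ so that the conclusion of Lemma \ref{lem:gain} holds for all $(L_\ell,n_\ell)$ with one shift $s$. Passing to a subsequence, we may assume that $k_\ell=k(n_\ell)$ is strictly increasing and $k_{\ell+1}-k_\ell\to\infty$.

\emph{Step 1: construction of the path.} Start with an array $\theta$ of independent symmetric signs for the system with shift $s$. For each $\ell$ there are $N_\ell=1/(L_\ell h_{n_\ell})$ blocks. In each block, the level-$k_\ell$ signs of the cells contained in it form a word. Remove these $N_\ell$ words and put them back one at a time, in their original order. Each word $w$ goes to the vacant block that maximizes $G^s_B(w)$, the leftmost one in case of a tie. All other signs are unchanged. Let $\theta'$ be the array obtained by doing this for every $\ell$, and let $x=x_{\theta'}\in C^{1/2}$.

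\emph{Step 2: the quadratic sums are biased.} Each word is independent of the set of blocks that are vacant when it is placed. So the expected value of $G^s_B(w)$ at the chosen block is always nonnegative. By Lemma \ref{lem:gain}, it is at least $\eta L_\ell$ for the first $\lceil\eps N_\ell/3\rceil$ words.

Let $x^{(\ell)}$ be the path in which only level $k_\ell$ is rearranged. The diagonal terms of $[x^{(\ell)}]_{\pi^{n_\ell}}(1)$ sum to $1$, by Parseval's identity. A product of two distinct signs has mean zero unless both belong to rearranged words. The pairs within a block $B$ contribute $-2^{1-k_\ell}G^s_B(w)$, where $w$ is the word placed there. A pair from two different blocks has a nonzero coefficient only if it comes from an interval of $\pi^{n_\ell}$ that crosses a block endpoint. There are at most $N_\ell$ such pairs, and each contributes at most $2^{-k_\ell-1}$. Since $2^{-k_\ell}N_\ell=1/(KL_\ell)$,
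\[
\E\,[x^{(\ell)}]_{\pi^{n_\ell}}(1)\le1-\frac{2\eta\eps}{3K}+\frac1{2KL_\ell}.
\]
The gaps between the levels $k_\ell$ tend to infinity. So by \eqref{eq:levels}, $[x]_{\pi^{n_\ell}}(1)-[x^{(\ell)}]_{\pi^{n_\ell}}(1)\to0$ uniformly in $\theta$. Fatou's lemma now shows that $\liminf_n[x]_{\pi^n}(1)<1$ with positive probability.

\emph{Step 3: almost surely $x\in\U$ with $A(t)=t$.} Condition (R1) holds because $x\in C^{1/2}$. For (R2), fix a rational $\delta$ and a partition $P$. Take $p$, $r$ and the proportion $F_m$ of flagged intervals from Appendix \ref{app:ex}(c). Flags depend only on the levels in $[m-r,m+r]$, and it suffices to show that $\limsup_mF_m(\theta')\le p$ almost surely.

For large $m$, the range $[m-r,m+r]$ contains at most one $k_\ell$. If it contains none, then $F_m(\theta')=F_m(\theta)$. Suppose it contains $k_\ell$. The blocks then have length at least $L_\ell2^{-m-r}$, and for large $m$ their length is a multiple of $2^{r-m}$. The intervals $D\in\T^m$ within $2^{r-m}$ of a block endpoint form a proportion $O(4^r/L_\ell)=o(1)$.

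Among the other intervals, the number flagged has the form $\sum_B\Phi(w_B,y_B)$. Here $w_B$ is the word in $B$, and $y_B$ lists the signs of the cells contained in $B$ at the other levels in $[m-r,m+r]$. By periodicity, $\Phi$ is the same for all blocks. The $y_B$ are independent and identically distributed, and they are independent of the words. The rearrangement is a permutation determined by the words, so it does not change the law of this sum. Hence, for each $u>0$ and all large $m$,
\[
\Pp\big(F_m(\theta')>p+2u\big)\le\Pp\big(F_m(\theta)>p+u\big).
\]
The right side is summable by \eqref{eq:flag}, and the Borel--Cantelli lemma gives (R2).

Steps 2 and 3 provide a path that contradicts (iii).
\end{proof}

\subsection{Invariant definition of quadratic variation}

For $x\in\U$ we may now write $[x]=A$. This is the quadratic variation of $x$ along every balanced sequence of zero entropy. By Proposition \ref{prop:CD}, if also $x\in C^\alpha$, then $x\in R^\beta_\pi$ for all these sequences and all $\beta<\min(2\alpha,1)$. Proposition \ref{prop:ex} gives the following consequence.

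\begin{corollary}\label{cor:null}
Let $X\in\mathcal S$. Outside one null set, $X\in Q_\pi$ and $[X]_\pi=\langle X\rangle$ for all balanced sequences $\pi$ of zero entropy. The same holds, with limit $t$, for the random sign series $x_\theta$.
\end{corollary}

The sequences here may depend on the whole path, and their mesh may tend to zero arbitrarily slowly. For instance, no anticipating choice of partitions with $|\pi^n|/\underline{\pi^n}\to1$ can change the quadratic variation of a typical Brownian path.

\begin{remark}
Any sequence of shifted uniform grids falls under Example \ref{ex:zero}(a) once its first and last interior points are deleted, and this deletion changes the sums by $o(1)$. So every $x\in\U$ with $[x](1)>0$ is $2$-rough in the sense of \cite{Co}.
\end{remark}

\section{Pathwise It\^o calculus}\label{sec:ito}

\begin{corollary}[Invariance of the F\"ollmer integral]
A balanced sequence $\pi$ has zero entropy if and only if, for all $x\in\U$, $f\in C^2(\mathbb R)$ and $t\in[0,1]$,
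\[
\lim_{n\to\infty}\sum_{[u,v]\in\pi^n}f'(x(u))\,x^t([u,v])=f(x(t))-f(x(0))-\frac12\int_0^tf''(x)\,d[x].
\]
\end{corollary}
\begin{proof}
If $x\in Q_\pi$, F\"ollmer's theorem \cite{Fo} gives this identity with $[x]_\pi$ in place of $[x]$. Conversely, for $f(y)=y^2$ the identity says that $[x]_{\pi^n}(t)\to[x](t)$. Both directions now follow from Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma \ref{lem:tal}}\label{app:tal}

Apply \eqref{eq:tal} to finite sets increasing to the index set, and label the cells of each $\mathcal A_j$ by integers at most $2^{2^j}$. Along a diagonal subsequence, the label of every index at every level stabilizes. This defines partitions of the whole index set. Let $\Delta_j(n)$ be the diameter of the level-$j$ cell of $n$. It is nonincreasing in $j$, and Fatou's lemma gives $\sum_j2^j\Delta_j(n)\le CS$.

For each $j\ge1$, put mass $2^{-j}2^{-2^j}$ on one point of each level-$j$ cell. Put any remaining mass anywhere. The integrand in the lemma vanishes for $r\ge\Delta_0(n)$, and is at most $2^{j+1}$ for $\Delta_j(n)\le r<\Delta_{j-1}(n)$. So the integral is at most $4\sum_j2^j\Delta_j(n)$. \qed

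\subsection{Proof of Proposition \ref{prop:count}}\label{app:count}

If $N(\pi^n)=N$, all interval lengths of $\pi^n$ lie in $[1/(cN),c/N]$.

Assume the counting condition. For all $j,N\ge1$, spread mass $2^{-j}/(N(N+1))$ uniformly over a set that realizes $\mathcal N_\pi(N,1/j)$, if it is nonempty. Complete this to a probability $\mu$. By maximality, each $\pi^n$ with $N$ intervals is within $1/(jN)$ of some $\sigma$ in that set, and then $\rho_{c/j}(\pi^n,\sigma)=0$. Therefore
\[
\Gamma_{c/j,\mu}(\pi^n)\le\frac cN\big(\log\mathcal N_\pi(N,1/j)+j+2\log(N+1)\big)\longrightarrow0 .
\]

Conversely, let $\pi$ be $\mu$-compressible and $\eps\le1/10$. For $N(\pi^n)=N$, the set $\mathcal B_n=\{\sigma:\rho_\eps(\pi^n,\sigma)\le1/(2cN)\}$ has mass at least $\exp(-2cN\Gamma_{\eps,\mu}(\pi^n))$. This is $e^{-o(N)}$, uniformly over such $n$. Suppose $\pi^n$ and $\pi^{n'}$ both have $N$ intervals and $\mathcal B_n\cap\mathcal B_{n'}\ne\emptyset$. Passing through a common element, each $I\in\pi^n$ has a $3\eps$-copy $I'\in\pi^{n'}$. The midpoint of $I'$ is interior to $I$, so the map $I\mapsto I'$ is strictly increasing and sends the $i$th interval to the $i$th interval. The two partitions are thus within $3c\eps/N$. Partitions farther apart have disjoint sets $\mathcal B_n$, so $\mathcal N_\pi(N,3c\eps)\le e^{o(N)}$. \qed

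\subsection{Proof of Proposition \ref{prop:ex}}\label{app:ex}

(a) Condition (R1) is immediate. It also shows that $\sum_{D\in\T^m}\osc(x,D)^2$ is bounded in $m$. For fixed $P$, the Cauchy--Schwarz inequality then gives
\[
\sum_{D\in\T^m}\sum_{I\in P_D}\big|(x+y)(I)^2-x(I)^2\big|\longrightarrow0 .
\]
So the inner sum exceeds $\delta|D|/2$ only for a vanishing proportion of the $D$. Now use (R2) for $x$ with $\delta/2$.

\medskip
(b) By (a) and localization, we may take $X=M$ with $d\langle M\rangle\le dt$. Suppose the variables $Z_D$ are $\F_{\max D}$-measurable and have uniformly bounded second moments. Then
\begin{equation}\label{eq:lln}
2^{-m}\sum_{D\in\T^m}\big(Z_D-\E[Z_D\mid\F_{\min D}]\big)\longrightarrow0\quad\text{almost surely},
\end{equation}
because the left side has second moment $O(2^{-m})$. Take $Z_D=(\osc(M,D)^2/|D|-R)_+$. With \eqref{eq:osc}, this gives $\omega(\eta)\le R\eta+16e^{-R/8}$ for every positive integer $R$. Hence (R1) holds.

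For (R2), let $\Sigma_D=\sum_{I\in P_D}M(I)^2-\langle M\rangle(D)$. Apply \eqref{eq:mgf} successively to the variables $(M(I)^2-\langle M\rangle(I))/|I|$, and use $\sum_{I\in P_D}|I|^2\le|P||D|^2$. For small $\lambda>0$,
\[
\E\Big[\exp\Big(\pm\frac{\lambda\Sigma_D}{|P||D|}\Big)\,\Big|\,\F_{\min D}\Big]\le e^{C\lambda^2/|P|}.
\]
Choose $\lambda$ with $\kappa=\lambda\delta-C\lambda^2>0$. The event $|\Sigma_D|>\delta|D|$ then has conditional probability at most $2e^{-\kappa/|P|}$. Apply \eqref{eq:lln} to its indicator. Only countably many $P$ and $\delta$ are needed.

\medskip
(c) Condition (R1) holds since $x_\theta\in C^{1/2}$. We use the Hanson--Wright inequality \cite{RV}. For independent symmetric signs, a symmetric matrix $\mathsf K$ and a universal $c_0>0$, it states that
\[
\Pp\big(|\langle\mathsf K\theta,\theta\rangle-\operatorname{tr}\mathsf K|>u\big)\le2\exp\Big(-c_0\min\Big(\frac{u^2}{\|\mathsf K\|_{\rm HS}^2},\frac u{\|\mathsf K\|}\Big)\Big).
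\]
It extends to positive operators of finite rank by truncation. The form $\sum_{I\in P_D}x_\theta(I)^2$ represents the operator $\sum_{I\in P_D}\mathbf 1_I\otimes\mathbf 1_I$ in the Haar basis. The nonzero eigenvalues of this operator are the lengths $|I|$. So the form differs from $|D|$ by more than $\delta|D|/3$ with probability at most $p:=2e^{-\kappa/|P|}$, where $\kappa>0$ depends only on $\delta$.

By \eqref{eq:levels} there is an integer $r=r(P,\delta)$ with the following property. For every sign array and every $D\in\T^m$, deleting the levels outside $[m-r,m+r]$ changes the form by at most $\delta|D|/3$. Say that $D$ is \emph{flagged} if the truncated form differs from $|D|$ by more than $2\delta|D|/3$. Let $F_m(\theta)$ be the proportion of flagged intervals in $\T^m$. For every sign array, all intervals counted in (R2) are flagged.

For independent signs we have $\E F_m\le p$. When $m\ge r$, flags of intervals more than $2^{r-m}$ apart are independent, so $\operatorname{Var}F_m=O(2^{-m})$. Chebyshev's inequality gives
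\begin{equation}\label{eq:flag}
\sum_m\Pp\big(F_m(\theta)>p+u\big)<\infty\qquad\text{for every }u>0,
\end{equation}
and (R2) follows from the Borel--Cantelli lemma. \qed

\end{document}
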